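\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Short proofs of two principles of decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give shorter proofs of the radial principle and the degeneracy locating principle of Li and Yang. The first is reduced to one affine map and one identity, and needs no polynomial-like assumption. The second follows from a single improvement of an exponent, which controls the cost, the overlap and the widths together. We make explicit two assumptions used in the original proofs. An example shows that one of them, which is automatic for hypersurfaces, cannot simply be omitted.
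\end{abstract}

\maketitle

\section{Introduction}

Decoupling inequalities go back to the work of Wolff \cite{W} on local smoothing. Pramanik and Seeger \cite{PS} found that an estimate for the cone can be obtained by iterating an estimate in one dimension fewer. Bourgain and Demeter \cite{BD1,BD2} then proved sharp estimates for hypersurfaces of nonzero Gaussian curvature, and used this iteration to treat the cone.

When the curvature may vanish, the shapes of the pieces vary along the manifold. Results of this kind are known for surfaces of revolution \cite{BDK}, for polynomial curves in the plane \cite{Y}, and for all smooth surfaces in $\R^3$ \cite{LYs,GMO}. In \cite{LY}, Li and Yang extracted two general reductions from this line of work, the \emph{radial principle} \cite[Theorem 2.4]{LY} and the \emph{degeneracy locating principle} \cite[Theorem 3.19]{LY}. These are the basis of their later papers \cite{LYr,LYd}.

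In this paper we simplify both proofs, as summarised in Table \ref{tab}. No result of \cite{LY} is used. The differences between our statements and the original ones are listed in Section \ref{sec:compare}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline Task & In \cite{LY} & Here\\
\hline Comparing the radial & successive substitutions, three & the identity \eqref{eq:identity}\\
and the sum surface & lemmas, polynomial-like $\psi$ & \\
\hline Cost and overlap in the & iterated bootstrap inequality, & one step\\
second principle & nested meshes & \\
\hline Width bound in the & a second induction and a & the same step, then\\
second principle & second bootstrap inequality & Taylor's theorem\\
\hline
\end{tabular}
\smallskip
\caption{The two sets of proofs.}\label{tab}
\end{table}

\subsection{Decoupling inequalities}
Fix $p,q\in[2,\infty]$ and $\alpha\ge0$, and put $\gamma=\frac12-\frac1q+\alpha$.\footnote{If $\alpha<0$, Khintchine's inequality and the triangle inequality give $N^{-\alpha}\lesssim\Dec\le N^{1/2-\alpha}$ for any $N$ sets with nonempty interior. The statements then concern cardinalities only, and our proofs apply with cardinality in place of cost.}

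\begin{defn}
For a finite family $\mc X$ of compact subsets of $\R^n$, let $\Dec(\mc X)$ be the least constant such that
\[
\Big\|\sum_{X\in\mc X}f_X\Big\|_p\le \Dec(\mc X)\,(\#\mc X)^{\gamma}\,\big\|\|f_X\|_p\big\|_{\ell^q}
\]
whenever $f_X\in L^2$ has Fourier support in $X$. A set is \emph{decoupled into $\mc X$ at cost $D$} if $\mc X$ covers it and $\Dec(\mc X)\le D$. For a map $\phi$, write
\[
N^\phi_\delta(\omega)=\{(x,y):x\in\omega,\ |y-\phi(x)|_\infty\le\delta\}.
\]
A set is \emph{$\phi$-decoupled into $\mc F$ at scale $\delta$ and cost $D$} if $\mc F$ covers it and $\Dec(\{N^\phi_\delta(\omega):\omega\in\mc F\})\le D$.
\end{defn}

A decoupling that is to be followed by another one must tolerate small changes. We call a decoupling into parallelograms \emph{stable} if its cost grows by at most a constant factor when one does either or both of the following:
\begin{enumerate}[label=(S\arabic*)]
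\item pass to a subfamily;
\item double the parallelograms (within the domain of $\phi$) and multiply the scale by a constant.
\end{enumerate}
Property (S1) is automatic for $\ell^2$ decoupling, that is, for $q=2$ and $\alpha=0$. Property (S2) is the usual identification of comparable parallelograms.

\subsection{Radial principle of decoupling}
This principle deduces decoupling for the surface $(s,r(s)t,r(s)\psi(t))$ from decoupling for the graph of $r(s)+\psi(t)$. We keep the iteration of \cite{PS,BD1}, and our change of variables is a variant of the one in \cite{LY}. The simplification is to normalise $r$ by its \emph{maximum} on each piece. The resulting distortion of $t$ is a contraction towards the centre of the piece, up to a negligible error. One then only needs Taylor's theorem along a segment inside that piece.

\subsection{Degeneracy locating principle of decoupling}
Let $H\phi$ measure the nondegeneracy of a graph, as $\det D^2\phi$ does. The principle says that a rescaling invariant family of graphs can be decoupled once three things can be decoupled: the sublevel sets of $H\phi$, the graphs with $H\phi\equiv0$, and the graphs with $|H\phi|$ bounded below.

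The splitting according to the size of $H\phi$ is due to Li and Yang \cite{LYs,LY}, as is the use of lower dimensional decoupling on thin pieces. We apply it only once, to show that a positive optimal exponent could be lowered. Arguing with an optimal exponent is standard; see for example \cite{BD1,GLYZ}.

The new observation is that a loss in width can be treated exactly like a loss in the decoupling constant. Both multiply under rescaling, and a loss of $\delta^\eps$ in width can be repaired at the end. Indeed, shrinking a piece by a factor $M$ divides its width by $M$, but improves its flatness by $M^2$.

\subsection{Comparison with the original statements}\label{sec:compare}
Three hypotheses of \cite{LY} are dropped. The function $\psi$ need not be polynomial-like. The power of $K$ in the nondegenerate decoupling may depend on $\eps$. Lower dimensional decoupling is not required on the trivial covers.

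Two assumptions that are used in the proofs in \cite{LY}, but do not appear in the statements there, are made explicit.
\begin{enumerate}
\item \emph{Stability.} In \cite[Definition 1.1]{LY} the Fourier supports are confined to the set being covered. However, both original proofs rest on \cite[Proposition 5.16]{LY}. Its proof applies the outer inequality to subfamilies, with their own cardinalities, and to functions with enlarged Fourier supports. We assume stability of every input except the nondegenerate one, which may therefore be the $\ell^p$ inequality of \cite{BD2}. Section \ref{sec:sub} explains what holds without (S1).
\item \emph{Rescaling of flatness.} The induction in \cite[Section 3.3.4]{LY} uses property \eqref{eq:F} below. It is automatic when the dimension $m$ of flatness equals the dimension $k$ of the manifold, in particular for hypersurfaces. For $m>k$ it is a real restriction. Section \ref{sec:example} shows that the printed statement can fail without it.
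\end{enumerate}

Finally, we claim less than \cite{LY} about the form of the pieces in three places.
\begin{enumerate}[resume]
\item In Theorem \ref{thm:radial} the bases $S,T$ are convex bodies, hence parallelograms only up to constant dilation. The width bound involves $w(S)$, on which the hypotheses place no lower bound.
\item In Theorem \ref{thm:main}(II), rectangles from the sublevel cover and the trivial cover may cross, so we trim them. The trimmed rectangles lie in members of the given family $\mc R_\phi$ but need not belong to it, and we do not bound the overlap of their dilates.
\item In Theorem \ref{thm:main}(III), we obtain width $\delta$ together with membership of $\mc R_\phi$ when these families contain the axis-parallel cubes, as in every application in \cite{LY}. In general, members of $\mc R_\phi$ are obtained with width $\delta^{1+\eps}$. The argument in \cite[Section 3.3.7]{LY} instead uses an unstated bound for $H$ under vertical dilations.
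\end{enumerate}

\subsection{Outline of the paper}
The two principles are treated in Sections \ref{sec:radial} and \ref{sec:dlp}, which are independent of each other. Section \ref{sec:app} contains two elementary lemmas used in both, followed by comments on the hypotheses.

\subsection{Notation}
\begin{enumerate}
\item Implicit constants may depend on the fixed data and on $\eps$. They never depend on the scales, or on the member $\phi$ of a family.
\item $B(a)$ is the closed ball of radius $a$ about $0$, and $a\cdot X=\{ax:x\in X\}$. The centre of a parallelogram $R$ is $c(R)$, and $\lambda_R$ is an affine bijection from $[-1,1]^k$ onto $R$. The width $w(X)$ is the least distance between two parallel hyperplanes enclosing $X$.
\item For convex $X$ and $\kappa\ge1$, put $\kappa X=\{\frac{\kappa+1}2x-\frac{\kappa-1}2y:x,y\in X\}$. For a parallelogram this is the concentric dilate. The operation preserves inclusions, commutes with affine maps, and satisfies $\kappa(\kappa'X)=(\kappa\kappa')X$.
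\item A family is \emph{boundedly overlapping} if, for every $\kappa\ge1$, each point lies in the $\kappa$-dilates of the convex hulls of $O_\kappa(1)$ members. Families may have repeated members. If the overlap is bounded, deleting repetitions changes the cost by a bounded factor.
\item An \emph{almost parallelogram} is a set lying between a parallelogram and a bounded dilate of it. By John's theorem \cite{J}, every convex body is one.
\end{enumerate}

\section{The radial principle}\label{sec:radial}

\subsection{Setup}
Let $r:[-3,3]^k\to[1,2]$ and $\psi:[-3,3]^l\to\R$ be $C^2$, and put $L\psi(t)=\psi(t)-t\cdot\nabla\psi(t)$. Assume that $r$ is affine or that $|L\psi|\gtrsim1$.

Call $S\sub\R^k$ \emph{$\sigma$-flat} if $|r-A|\le\sigma$ on $S$ for some affine $A$. Call $T\sub\R^l$ \emph{$\sigma$-flat} if
\begin{equation}\label{eq:flatT}
|v^{\top}D^2\psi(t)v|\le\sigma\quad\text{whenever }t,\ t+v\in T.
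\end{equation}

\begin{condition}[Decoupling for the sum surface]\label{cond}
Let $\eps>0$ and $0<2\sigma'<\sigma\le1$. Any $O(\sigma)$-flat parallelograms $S\sub[-2,2]^k$ and $T\sub[-2,2]^l$ have covers $\mc S_{\sigma'}(S)$ and $\mc T_{\sigma'}(T)$ by $O(\sigma')$-flat parallelograms $S'\sub2S\cap[-3,3]^k$ and $T'\sub 2T\cap[-3,3]^l$. These covers are boundedly overlapping, have $(\sigma')^{-O(1)}$ members, and satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item For $|b|\sim1$, the set $S\times T$ is stably $(br(s)+\psi(t))$-decoupled into the products $S'\times T'$ at scale $\sigma'$ and cost $O((\sigma/\sigma')^\eps)$.
\item $T'-c(T')\supseteq(\sigma'/\sigma)\cdot(T-c(T))$.
\end{enumerate}
\end{condition}

\subsection{Statement of theorem}
Write
\[
\Pi_\delta(S,T)=\{(s,r(s)t,r(s)\psi(t)+u):s\in S,\ t\in T,\ |u|\le\delta\}.
\]

\begin{thm}[Radial principle]\label{thm:radial}
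Assume Condition \ref{cond}. Let $\eps>0$, let $\mu$ be a sufficiently large constant, and let $0<\delta\ll1$. There are boundedly overlapping covers $\mc S_\delta$ of $[-1,1]^k$ and $\mc T_\delta$ of $[-1,1]^l$, by convex bodies in $[-2,2]^k$ and $[-2,2]^l$, such that
\begin{equation}\label{eq:radial}
\Dec(\{\Pi_{\mu\delta}(S,T):S\in\mc S_\delta,\ T\in\mc T_\delta\})\lesssim\delta^{-\eps}.
\end{equation}
The sets in \eqref{eq:radial} are boundedly overlapping almost parallelograms. Each lies within $O(\delta)$ of a hyperplane and has width $\gtrsim\min\{\delta,w(S)\}$.

Moreover, \eqref{eq:radial} holds for prescribed families in the following cases.
\begin{enumerate}
\item Suppose that, for cubes $T$ of side $\sigma^{1/2}$, one may take $\mc T_{\sigma'}(T)$ to be the standard tiling by cubes of side $(\sigma')^{1/2}$. Then $\mc T_\delta$ may be a tiling by cubes of side $\delta^{1/2}$.
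\item Let $\tilde{\mc S}_\sigma$, $0<\sigma\le1$, be given boundedly overlapping covers of $[-1,1]^k$ by $\sigma$-flat parallelograms in $[-2,2]^k$. Suppose that for $S\in\tilde{\mc S}_\sigma$ one may take $\mc S_{\sigma'}(S)$ to be the members of $\tilde{\mc S}_{\sigma'}$ meeting $S$, and that these lie in $C_rS$ (in place of $2S$). Then $\mc S_\delta$ may be $\{S\cap[-1,1]^k:S\in\tilde{\mc S}_\delta\}$.
\end{enumerate}
\end{thm}

The inequality for thickness $\mu\delta$ contains the one for thickness $\delta$. The constant $\mu$ matters only for the shape of the pieces.

\subsection{Proof of Theorem \ref{thm:radial}}

\subsubsection{The covers}
We may assume $\eps<1/10$. Put $M=\lceil\delta^{-\eps}\rceil$ and $\sigma_i=M^{2(N-i)}\delta$, where $N\le1/\eps$ is chosen so that $M^{-8}<\sigma_0\le M^{-6}$. Put $h=\sigma_0^{1/2}\le M^{-3}$.

Cover $[-1,1]^k$ by grid cubes $S_0$ of side $\sigma_0$, and $[-1,1]^l$ by grid cubes $T_0$ of side $h$. These are $O(\sigma_0)$-flat. Consider all chains with $S_{i+1}\in\mc S_{\sigma_{i+1}}(S_i)$ and $T_{i+1}\in\mc T_{\sigma_{i+1}}(T_i)$. Since $S_i\sub2^iS_0$ and $T_i\sub2^iT_0$, all these sets have diameter $O(h)$ and remain in the range of Condition \ref{cond}. By part (b) of that condition,
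\begin{equation}\label{eq:ball}
T_i-c(T_i)\supseteq B(\sigma_i/2h).
\end{equation}
To the chains we attach the decreasing sequences of convex sets
\[
S_i^*=S_0\cap\dots\cap S_i,\qquad T_i^*=(T_0\cap\dots\cap T_i)+B(M\delta).
\]
Let $\mc S_\delta$ and $\mc T_\delta$ consist of those $S_N^*$ and $T_N^*$ that have nonempty interior. They cover the unit cubes. We have $S_N^*\sub S_N$ and, by \eqref{eq:ball}, $T_N^*\sub2T_N$. So they are boundedly overlapping by Lemma \ref{lem:geom}.

\subsubsection{Approximation}

\begin{lem}\label{lem:key}
Fix a pair of chains up to an index $i<N$. There are an affine bijection $\Lambda$ and a number $|b|\sim1$ such that, for all continuations of the chains,
\[
\Lambda\,\Pi_{\mu\delta}(S_{i+1}^*,T_{i+1}^*)\sub N^{br+\psi}_{2\mu\sigma_{i+1}}(S_{i+1}\times2T_{i+1}).
\]
\end{lem}

\begin{proof}
We may assume $S_i^*\ne\emptyset$. Write $\sigma=\sigma_i$, $t_0=c(T_i)$, $r_0=\max_{S_i^*}r$ and $b=L\psi(t_0)/r_0$. Choose an affine $A$ with $|r-A|\lesssim\sigma$ on $S_i$. Let $\ell$ be the affine Taylor polynomial of $\psi$ at $t_0$, and put $E=\psi-\ell$. Define $\Lambda(s,x,z)=(s,\theta,\zeta)$ by
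\[
\theta=t_0+\frac{x-A(s)t_0}{r_0},\qquad \zeta=\frac{z-\nabla\psi(t_0)\cdot x}{r_0}+\ell(\theta).
\]
Take a point $(s,r(s)t,r(s)\psi(t)+u)$ of $\Pi_{\mu\delta}(S^*_{i+1},T^*_{i+1})$, and put $\rho=r(s)/r_0$. Then $0\le1-\rho\lesssim h$. Since $\psi(t)-\nabla\psi(t_0)\cdot t=L\psi(t_0)+E(t)$, we have
\begin{equation}\label{eq:identity}
\zeta-br(s)-\psi(\theta)=\rho E(t)-E(\theta)+u/r_0.
\end{equation}
Choose $t_0+v\in T_i\cap T_{i+1}$ within $M\delta\le\sigma$ of $t$. Then
\[
t=t_0+v+O(\sigma),\qquad\theta=t_0+\rho v+O(\sigma).
\]
By \eqref{eq:ball} and Condition \ref{cond}(b),
\[
\theta-(t_0+v)\in O(h)\cdot(T_i-t_0)\sub O(M^{-1})\cdot(T_{i+1}-c(T_{i+1})).
\]
Hence $\theta\in2T_{i+1}$.

Next let $g(a)=E(t_0+av)$, so that $g(0)=g'(0)=0$. For $0\le a\le1$, both $t_0+av$ and $t_0+(a-1)v$ lie in $T_i$. Thus $|g''|\lesssim\sigma$ on $[0,1]$ by \eqref{eq:flatT}, and so $|g|+|g'|\lesssim\sigma$ there. Also $|\nabla E|\lesssim h$ within $O(h)$ of $t_0$. Therefore
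\[
\rho E(t)-E(\theta)=\rho g(1)-g(\rho)+O(h\sigma)=O(h\sigma)=O(\sigma_{i+1}/M),
\]
and \eqref{eq:identity} has absolute value at most $2\mu\sigma_{i+1}$.

If $|L\psi|\gtrsim1$, then $|b|\sim1$. If $r$ is affine, add $(1-b)r(s)$ to $\zeta$, which replaces $b$ by $1$.
\end{proof}

\subsubsection{Decoupling cost}
We use the constant $\Dec_*\ge\Dec$ of Lemma \ref{lem:dec}. There are $O(M^{8k+4l})$ initial pairs. By Lemma \ref{lem:key} and Condition \ref{cond}(a), the children of each set $\Pi_{\mu\delta}(S_i^*,T_i^*)$ have $\Dec_*\lesssim M^{2\eps}\log\delta^{-1}$. Multiplying over the generations, the final family has
\[
\Dec_*\lesssim M^{8k+4l}\,(M^{2\eps}\log\delta^{-1})^N\lesssim\delta^{-(8k+4l+2)\eps}.
\]
After renaming $\eps$, this is \eqref{eq:radial}.

\subsubsection{Shape of the pieces}
Let $S=S_N^*$ and $T=T_N^*$. Take $A$ and $t_0$ as above with $i=N$, and take $t_1\in T_0\cap\dots\cap T_N$. On $\Pi_{\mu\delta}(S,T)$ the same computation gives
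\[
x-A(s)t_1=r(s)(t-t_1)+O(\delta),\qquad z-\nabla\psi(t_0)\cdot x-L\psi(t_0)A(s)=u+O(\delta).
\]
The first error depends only on $s$, and the second only on $(s,t)$. Use $s$ and the two left-hand sides as affine coordinates. Since $T-t_1\supseteq B(M\delta)$ and $\mu$ is large, the piece lies between
\[
S\times\tfrac12\cdot(T-t_1)\times[-\tfrac12\mu\delta,\tfrac12\mu\delta]
\quad\text{and}\quad
S\times3\cdot(T-t_1)\times[-2\mu\delta,2\mu\delta].
\]
So it is an almost parallelogram within $O(\delta)$ of a hyperplane. The width bound holds because the parametrisation by $(s,t,u)$ is bi-Lipschitz.

If $\kappa\ll1/h$, a point in the $\kappa$-dilate of the larger product satisfies $s\in\kappa S$, $A(s)\ge1/2$ and $x/A(s)\in11\kappa T$. This leaves $O_\kappa(1)$ choices of $S$ and then, since $A$ depends only on $S$, of $T$. For larger $\kappa$, the total number of pieces is $\delta^{-O(1)}\lesssim\kappa^{O(1)}$. Hence the pieces are boundedly overlapping.

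\subsubsection{Special cases}
In case (1) the cubes $T_i$ are nested because $M$ is an integer. So $T_N\sub T_N^*$, and \eqref{eq:radial} holds for the cubes $T_N$.

In case (2), begin each chain with a grid cube $S_{-1}$ of side $\sigma_0$ and a member $S_0$ of $\tilde{\mc S}_{\sigma_0}$ meeting $[-1,1]^k$. Include $S_{-1}$ in the intersections $S_i^*$. Condition \ref{cond} with $\sigma=\eps=1$ shows that there are $O(\sigma_0^{-C})$ such beginnings, with $C$ independent of $\eps$. Lemma \ref{lem:key} and the bound for $\Dec_*$ then go through as before.

A given $S\in\tilde{\mc S}_\delta$ meets only $O(1)$ members of each $\tilde{\mc S}_{\sigma_i}$ with $i<N$, because their $C_r$-dilates contain $c(S)$. Cut $S\cap[-1,1]^k$ along their faces and along the grid. This gives $O(\sigma_0^{-k})$ convex polytopes with $O(1)$ faces. Each lies in the set $S_N^*$ of a chain ending with $S$.

For $p<\infty$, the Fourier projection onto a half-space is bounded on $L^p$, by the theorem of M.~Riesz (see \cite{G}). Splitting the test functions along the polytopes therefore costs only a further fixed power of $\sigma_0^{-1}$. For $p=\infty$ no splitting is needed, since for sets with nonempty interior $\Dec_*$ is then a nondecreasing function of their number alone. \qed

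\section{The degeneracy locating principle}\label{sec:dlp}

\subsection{Setup}
Fix $1\le k\le m\le n-1$, and put $Q=[-1,1]^k$. Let $\mc M$ be a bounded subset of $C^2(Q;\R^{n-k})$. A set $\omega\sub Q$ is \emph{$(\phi,\sigma)$-flat} if $|P(\phi-L)|\le\sigma$ on $\omega$ for some affine map $L$ and some $(n-m)\times(n-k)$ matrix $P$ with orthonormal rows. By Taylor's theorem, a set of diameter $d$ is $(\phi,O(d^2))$-flat.

For each $\phi\in\mc M$ we are given a family $\mc R_\phi$ of parallelograms in $Q$ and a function $H\phi$ on $Q$. From the framework of \cite[Definitions 3.6, 3.7, 3.13, 3.14 and 3.18]{LY} we retain the following properties, with fixed $C,C'\ge1$ and $\beta\in(0,1]$.

\begin{enumerate}[label=(H\arabic*)]
\item (Rescaling) Let $R\in\mc R_\phi$ be $(\phi,\sigma)$-flat, with $0<\sigma\le1$. There are $\varphi\in\mc M$ and an affine bijection $\Xi:Q\to R$ such that $\Xi(\mc R_\varphi)\sub\mc R_\phi$ and
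\[
\phi\circ\Xi=D\varphi+L.
\]
Here $L$ is affine, the singular values of the matrix $D$ lie in $[\sigma/C,1]$, and at least $n-m$ of them are at most $C\sigma$.
\item (Trivial covers) For $K\ge1$, the cube $Q$ has a boundedly overlapping cover by at most $CK^C$ members of $\mc R_\phi$. Each has diameter at most $K^{-1}$ and width at least $C^{-1}K^{-C}$.
\item (Degeneracy determinant) The function $H\phi$ is $C$-Lipschitz. If $|H\phi|\le\sigma\le1$ on $Q$, there is $\psi\in\mc M$ with $H\psi\equiv0$, $\mc R_\psi\sub\mc R_\phi$ and $\|\phi-C'\psi\|_\infty\le C\sigma^\beta$.
\item (Restriction) Let $R$ belong to a trivial cover or to a cover in (a) below. Then $\phi_R:=\phi\circ\lambda_R$ lies in $\mc M$, we have $\lambda_R(\mc R_{\phi_R})\sub\mc R_\phi$, and
\[
C^{-1}w(R)^C\,|(H\phi)\circ\lambda_R|\le|H\phi_R|\le|(H\phi)\circ\lambda_R|.
\]
\end{enumerate}
We also require of the rescaling in (H1) that
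\begin{equation}\label{eq:F}
\Xi\text{ maps $(\varphi,\tau)$-flat sets to $(\phi,C\sigma\tau)$-flat sets.}\tag{F}
\end{equation}
When $m=k$, this follows from $\|D\|\le C\sigma$.

\subsection{Statement of theorem}

\begin{thm}[Degeneracy locating principle]\label{thm:main}
Suppose that the following hold for all $\eps>0$, $\phi\in\mc M$ and $0<\sigma\le1/2$, each with a boundedly overlapping subfamily of $\mc R_\phi$.
\begin{enumerate}[label=(\alph*)]
\item The set $\{x\in Q:|H\phi(x)|\le\sigma\}$ is stably decoupled, at cost $O(\sigma^{-\eps})$, into $\sigma^{-O(1)}$ parallelograms on which $|H\phi|\lesssim\sigma$.
\item If $H\phi\equiv0$, then $Q$ is stably $\phi$-decoupled, at scale $\sigma$ and cost $O(\sigma^{-\eps})$, into $\sigma^{-O(1)}$ parallelograms that are $(\phi,\sigma)$-flat.
\item If $|H\phi|\ge K^{-1}$ on $Q$, with $K\ge1$, then $Q$ is $\phi$-decoupled, at scale $\sigma$ and cost $O(K^{O(1)}\sigma^{-\eps})$, into $(\phi,\sigma)$-flat parallelograms.
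\end{enumerate}
Then, for all $\eps>0$, $\phi\in\mc M$ and $0<\delta\le1$, the cube $Q$ is $\phi$-decoupled at scale $\delta$ and cost $O(\delta^{-\eps})$ into a family $\mc F$ of $(\phi,\delta)$-flat parallelograms. This family can be chosen as follows.
\begin{enumerate}[label=(\Roman*)]
\item It can be taken to be a boundedly overlapping subfamily of $\mc R_\phi$.
\item Suppose that all the maps $\Xi$ and $\lambda_R$ have diagonal linear part, and that each cover in \textup{(H2)} and \textup{(a)--(c)} consists of axis-parallel rectangles with disjoint interiors. Then $\mc F$ can be taken to consist of such rectangles.
\item Suppose that $k\ge2$, and that the parallelograms in \textup{(a)--(c)} have width at least $\sigma$ when $\sigma\ll1$. Suppose also:
\begin{itemize}
\item[$(*)$] Each $R$ in \textup{(a)}, of width $w$, is the sum of a $(k-1)$-dimensional parallelogram $V$ and a segment $I$ of length $O(w)$ centred at $0$. The set $V$ is stably $\phi$-decoupled within its hyperplane, at scale $w$ and cost $O(w^{-\eps})$, into boundedly overlapping $(\phi,w)$-flat parallelograms $V'$. Each $V'+I$ is a member of $\mc R_\phi$, has width $\gtrsim w$, and lies in $2R$.
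\end{itemize}
Then, for $\delta\ll1$, the family $\mc F$ can be taken boundedly overlapping with all widths at least $\delta$, so that $\#\mc F\lesssim\delta^{-k}$. It lies in $\mc R_\phi$ if every $\mc R_\varphi$ contains the axis-parallel cubes in $Q$. In any case, the family in \textup{(I)} can be taken with widths $\gtrsim\delta^{1+\eps}$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
We prove (I) and (III) together. For (I), ignore the conclusions about widths. The changes needed for (II) are given at the end. We may always assume that $\delta$ is small, since otherwise a cover by $O(1)$ small pieces suffices.

\subsubsection{Admissible exponents}
Call $\eta>0$ \emph{admissible} if, uniformly in $\phi\in\mc M$ and $0<\delta\le1$, the cube $Q$ is $\phi$-decoupled at scale $\delta$ into a boundedly overlapping family of $(\phi,O(\delta))$-flat members of $\mc R_\phi$, with
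\[
\text{cost}\lesssim\delta^{-\eta},\qquad\text{widths}\gtrsim\delta^{1+\eta}.
\]
The constants and the overlap may depend on $\eta$. By (H2) with $K=\delta^{-1/2}$, every large $\eta$ is admissible.

\begin{prop}\label{prop:adm}
Every $\eta>0$ is admissible.
\end{prop}

\begin{proof}
Suppose that the infimum $\eta_*$ of the admissible exponents is positive. Put
\[
\theta=\tfrac12\min\{\eta_*,1\},\qquad\eps=\beta\theta^2/3,
\]
and use the hypotheses with this $\eps$. Let $\eta$ be admissible. Let $\sigma=\delta^a$, where $a\in(0,1/2]$ will be chosen independently of $\eta$. Let $\mc S$ be the cover given by (a), and let $U$ be its union.

\smallskip
\fbox{Nondegenerate part}

Take a trivial cover with $K=2C/\sigma$, and let $R_1,\dots,R_J$ be its members not contained in $U$. Each $R_j$ has a point where $|H\phi|>\sigma$, so $|H\phi|\ge\sigma/2$ on $R_j$. By (H4), $|H\phi_{R_j}|\ge\sigma^{O(1)}$ on $Q$.

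Apply (c) to $\phi_{R_j}$ at scale $\delta$ and map back by $\lambda_{R_j}$. This gives a cover $\mc F_j\sub\mc R_\phi$ of $R_j$ by $(\phi,\delta)$-flat parallelograms. For some $A\ge1$, independent of $a$ and $\eta$, the costs of $\mc F_1,\dots,\mc F_J$ sum to at most $\sigma^{-A}\delta^{-\eps}$. By Lemma \ref{lem:geom}, we may also assume that the widths are at least $\sigma^A\delta$. Choose $a=\eps/A$. This part then has
\begin{equation}\label{eq:non}
\text{total cost}\le\delta^{-2\eps},\qquad\text{widths}\ge\delta^{1+2\eps}.
\end{equation}

\smallskip
\fbox{Degenerate part}

Fix $R\in\mc S$. We claim that, for some $\tau\in[\sigma,\sigma^{\beta\theta}]$, there is a boundedly overlapping cover $\mc G_R\sub\mc R_\phi$ of $R$ by $(\phi,O(\tau))$-flat subsets of $2R$ such that
\begin{equation}\label{eq:claim}
\Dec_*(\{N^\phi_\delta(\omega):\omega\in\mc G_R\})\lesssim\sigma^{-\eps}\log\sigma^{-1},\qquad\text{widths}\gtrsim\tau^{1+\theta}.
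\end{equation}
Here $\Dec_*$ is the constant of Lemma \ref{lem:dec}.

Suppose first that we are proving (I), or that $w(R)\ge\sigma^{\beta\theta}$. Take $\tau=\sigma^\beta$. By (H4) and (H3), $\|\phi_R-C'\psi\|_\infty\lesssim\tau$ for some $\psi$ with $H\psi\equiv0$. So, for a constant $C_1$, the map $(x,y)\mapsto(\lambda_R^{-1}x,y/C')$ sends each $N_\delta^\phi(\lambda_R\omega)$ into $N^\psi_{C_1\tau}(\omega)$. Apply (b) to $\psi$ at scale $C_1\tau$ and map back by $\lambda_R$. The widths are $\gtrsim w(R)\tau\ge\tau^{1+\theta}$.

Otherwise take $\tau=w(R)$ and use the sets $V'+I$ from $(*)$. By volume, there are $O(\sigma^{-k})$ of them. Since $\phi$ varies by $O(\tau)$ along $I$, they are $(\phi,O(\tau))$-flat, and projection along $I$ sends $N_\delta^\phi(V'+I)$ into $N^\phi_{O(\tau)}(V')$.

In both cases, parts (1) and (3) of Lemma \ref{lem:dec} give \eqref{eq:claim}.

\smallskip
\fbox{Rescaling}

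Apply (H1) to each $\omega\in\mc G_R$. Since $\|D^{-1}\|\lesssim\tau^{-1}$, one affine bijection sends every $N^\phi_\delta(\Xi\omega')$ into $N^\varphi_{\delta'}(\omega')$, where $\delta'\sim\delta/\tau\le\delta^{1/2}$. Use the admissibility of $\eta$ for $\varphi$ at scale $\delta'$, and map back by $\Xi$.

As $R$ and $\omega$ vary, we obtain a cover $\mc F_0\sub\mc R_\phi$ of $U$. Its members are $(\phi,O(\delta))$-flat by \eqref{eq:F}. By (a) and Lemma \ref{lem:dec}, the sets $N^\phi_\delta(2R\cap Q)$, $R\in\mc S$, have $\Dec_*\lesssim\sigma^{-\eps}\log\sigma^{-1}$. Combine the three levels by Lemma \ref{lem:dec}(2). Since $\tau^\theta\le\sigma^{3\eps}$ and $\eta\ge2\theta$, the family $\mc F_0$ has
\begin{equation}\label{eq:deg}
\begin{aligned}
\text{cost}&\lesssim\max_R\ \sigma^{-3\eps}(\delta/\tau)^{-\eta}\le\sigma^{3\eps}\delta^{-\eta},\\
\text{widths}&\gtrsim\min_R\ \tau^{1+\theta}(\delta/\tau)^{1+\eta}\ge\sigma^{-3\eps}\delta^{1+\eta}.
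\end{aligned}
\end{equation}

The union of $\mc F_0,\dots,\mc F_J$ covers $Q$, and it is boundedly overlapping by Lemma \ref{lem:geom}. By \eqref{eq:non}, \eqref{eq:deg} and Lemma \ref{lem:dec}(4), the exponent
\[
\max\{2\eps,\ \eta-3a\eps\}
\]
is admissible. It is less than $\eta_*$ once $\eta<\eta_*+3a\eps$, which is a contradiction.
\end{proof}

\subsubsection{Removing the losses}
Let $0<\eta\le1/8$, and take the family given by Proposition \ref{prop:adm} at scale $\sigma=\delta^{1-4\eta}$. Its cost at the smaller scale $\delta$ is no larger.

Apply (H1) to each member, and cover the rescaled cube by pieces of diameter at most $c\delta^{2\eta}$. These are $(\varphi,O(c^2\delta^{4\eta}))$-flat. By \eqref{eq:F}, their images under $\Xi$ are $(\phi,\delta)$-flat if $c$ is small. By Lemmas \ref{lem:dec}(4) and \ref{lem:geom}, either of the following two choices keeps the overlap bounded and gives cost $\lesssim\delta^{-C_2\eta}$, with $C_2$ independent of $\eta$.
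\begin{itemize}
\item With a trivial cover, the images lie in $\mc R_\phi$ and have width $\gtrsim\delta^{1+C_2\eta}$.
\item With a grid of cubes of side $\sim c\delta^{2\eta}$, the images have width
\[
\gtrsim\sigma^{1+\eta}\delta^{2\eta}=\delta^{1-\eta-4\eta^2},
\]
which exceeds $\delta$ for small $\delta$.
\end{itemize}
Since $\eta$ is arbitrary, this proves (I) and (III).

\subsubsection{Disjoint rectangles}
For (II), change the requirement on the family in the definition of admissibility. We now ask for axis-parallel rectangles with disjoint interiors, each contained in a $(\phi,O(\delta))$-flat member of $\mc R_\phi$. Run the proof of Proposition \ref{prop:adm} as for (I). Then $\mc F_0$ tiles $U$ and $\mc F_j$ tiles $R_j$, so only the overlap of $U$ with the $R_j$ has to be removed.

If $\mc F_0$ has the most members among $\mc F_0,\dots,\mc F_J$, remove $U$ from the members of all the other families. If instead $\mc F_1$, say, has the most, remove $R_1$ from the members of $\mc F_0$, and remove $U$ from those of $\mc F_2,\dots,\mc F_J$.

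Cut along the faces of the removed rectangles. Each member of $\mc F_0$ leaves at most $3^k$ rectangles. Every other member leaves at most $(2\#\mc S+1)^k\le\sigma^{-O(1)}$. The largest family is intact, so Lemma \ref{lem:dec}(4) applies. Its only effect on the exponents is to increase $A$, so Proposition \ref{prop:adm} still holds.

In the last step, apply the grid subdivision to the member of $\mc R_\phi$ containing each rectangle, and intersect the cells with that rectangle. \qed

\section{Appendix}\label{sec:app}

\subsection{Combining decoupling inequalities}
Define $\nu\le2$ by $\frac1\nu=\frac1q+\gamma=\frac12+\alpha$. Let $\Dec_*(\mc X)$ be the least constant such that
\[
\Big\|\sum_Xf_X\Big\|_p\le\Dec_*(\mc X)\,\big\|\|f_X\|_p\big\|_{\ell^\nu}.
\]
It does not increase when members are discarded.

\begin{lem}\label{lem:dec}\leavevmode
\begin{enumerate}
\item $\Dec(\mc X)\le\Dec_*(\mc X)\le\#\mc X$, and $\Dec_*(\mc X)\le\log_2(2\#\mc X)\max_{\mc X'\sub\mc X}\Dec(\mc X')$.
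\item If $\mc Y_X$ is a family of subsets of $X$ for each $X\in\mc X$, then
\[
\Dec\Big(\bigcup_X\mc Y_X\Big)\le\Dec_*(\mc X)\max_X\Dec(\mc Y_X).
\]
The same holds with $\Dec_*$ throughout.
\item If an affine surjection maps $X_i$ into $Y_i$ for every $i$, then $\Dec_*(\{X_i\})\le\Dec_*(\{Y_i\})$. For a bijection, the same holds for $\Dec$.
\item Form $\mc Y$ from families $\mc X_0,\dots,\mc X_J$ by replacing each member of $\mc X_j$ with at most $n_j$ of its subsets. If $\#\mc Y\ge\max_j\#\mc X_j$, then $\Dec(\mc Y)\le\sum_jn_j\Dec(\mc X_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first two bounds are H\"older's inequality and the triangle inequality. The third is the usual rearrangement argument. List the norms $\|f_X\|_p$ as $a_1\ge a_2\ge\cdots$, and let $D$ be the stated maximum. Each block $2^j\le i<2^{j+1}$ contributes at most $D2^{j/\nu}a_{2^j}\le D\|a\|_{\ell^\nu}$.

(2) Let $b_X$ be the $\ell^q$ norm of $(\|f_Y\|_p)_{Y\in\mc Y_X}$. Apply the outer inequality and then the inner ones. H\"older's inequality gives
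\[
\big\|(\#\mc Y_X)^\gamma b_X\big\|_{\ell^\nu}\le\Big(\sum_X\#\mc Y_X\Big)^\gamma\|b_X\|_{\ell^q},
\]
as required. The statement for $\Dec_*$ is immediate.

(3) Affine bijections preserve both constants, so we may assume that the map is a coordinate projection. Apply the inequality with the remaining physical variables frozen. Then integrate in those variables by Minkowski's inequality, using $\nu\le p$.

(4) Group the test functions by their parents in $\mc X_j$, apply the inequality for $\mc X_j$, and use the triangle inequality and $(\#\mc X_j)^\gamma\le(\#\mc Y)^\gamma$.
\end{proof}

\subsection{Facts about parallelograms}

\begin{lem}\label{lem:geom}\leavevmode
\begin{enumerate}
\item Let $\mc X$ be a boundedly overlapping family of convex sets. For each $X\in\mc X$, let $\mc Y_X$ be a family of convex subsets of $2X$, boundedly overlapping uniformly in $X$. Then $\bigcup_X\mc Y_X$ is boundedly overlapping.
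\item For an affine bijection $\Xi$ of $\R^k$ and convex $\omega$, we have $w(\Xi\omega)\gtrsim w(\Xi Q)\,w(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\kappa Y\sub2\kappa X$ for $Y\in\mc Y_X$. For (2), let $s$ be the least singular value of the linear part of $\Xi$. Then $w(\Xi\omega)\ge s\,w(\omega)$ and $w(\Xi Q)\le2\sqrt k\,s$.
\end{proof}

The rest of the appendix is not needed for the proofs above.

\subsection{On the subfamily condition}\label{sec:sub}
Property (S1) can fail when $\gamma>0$. The caps along a line in the hyperbolic paraboloid give an example.

Without (S1), and for $q\le p$, both theorems hold in a weighted form. Let $\Dec'(\mc X)$ be the infimum of those $D$ for which there are weights $c_X>0$, with $\sum c_X\le1$, such that
\[
\Big\|\sum_Xf_X\Big\|_p\le D\,\big\|c_X^{-\gamma}\|f_X\|_p\big\|_{\ell^q}
\]
for all test functions. Equal weights give $\Dec'\le\Dec$. Parts (2)--(4) of Lemma \ref{lem:dec} hold with $\Dec'$ in place of both constants: multiply the weights in (2), and divide them evenly in (4). Hence our proofs give all the conclusions with $\Dec'$ in place of $\Dec$.

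In Theorem \ref{thm:main}(I), property (S1) can also be removed outright, though for an uninformative reason. It is automatic if $\gamma=0$ or $p=\infty$. Otherwise, take a trivial cover by $N_0$ flat pieces and add $N$ members of $\mc R_\phi$, the $j$th containing $(8^{-j},0,\dots,0)$ and having diameter at most $c\delta\,64^{-j}$. The added pieces overlap boundedly. They satisfy an $\ell^2$ decoupling at cost $O(1)$, by the Littlewood--Paley inequality in the first variable \cite{G}. The whole family therefore has cost $O(1+N_0N^{-\gamma})$, which is $O(1)$ for large $N$.

\subsection{On flatness in dimension greater than $k$}\label{sec:example}
We show that \cite[Theorem 3.19(I)]{LY} can fail if nothing like \eqref{eq:F} is assumed. Take $(k,m,n)=(3,4,6)$ and $(p,q,\alpha)=(6,2,0)$. Let each $\mc R_\phi$ consist of the axis-parallel cubes in $Q$ of side at most $1/2$, rescaled by homotheties. Let $\mc M$ consist of the maps
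\[
\phi(x)=(a_1x_1^2,\ a_2x_2^2,\ a_3x_3^2)+\text{affine terms}
\]
in a large ball of $C^2$, where each $a_i\in[0,1]$ is at least the product of the other two. Put $H\phi=a_1a_2a_3$. By symmetry we may assume $a_1\ge a_2\ge a_3$, and the constraint then reads $a_3\ge a_1a_2$.

Restriction to a cube multiplies all the $a_i$ by the same factor, which is at most $1$. This gives (H4), and (H2) is clear. It also reduces (H1) to the rescaling of $Q$ itself, whose optimal flatness is comparable to $a_2$.

Given $a_2\le\sigma\le1$, take $D=\mathrm{diag}(d,\sigma,\sigma)$, where $d=\max\{\sigma,a_1a_2/a_3\}$. The new coefficients are
\[
\min\{a_1/\sigma,\ a_3/a_2\},\qquad a_2/\sigma,\qquad a_3/\sigma.
\]
They lie in $[0,1]$. The last is the smallest, and it is at least the product of the other two. If $a_3=0$, then $a_2=0$ and we take $d=1$ instead. This proves (H1).

Since $a_2^4\le H\phi$, deleting the last two quadratic terms gives (H3), with $\beta=1/4$ and $C'=2$. Hypothesis (a) is trivial because $H\phi$ is constant. Hypothesis (b) is trivial because $H\phi=0$ forces $a_2=0$. By \cite{BD1}, the $\sigma$-neighbourhood of the unit parabola has an $\ell^2(L^6)$ decoupling over intervals of length $\sigma^{1/2}$ at cost $O(\sigma^{-\eps})$. Applying this in each variable at scale $\min\{K\sigma,1\}$, and subdividing trivially, gives (c).

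Now take $(a_1,a_2,a_3)=(\delta^{1/2},\delta^{1/2},\delta)$. Every $(\phi,\delta)$-flat cube has side $O(\delta^{1/4})$. On the other hand, $N^\phi_\delta(Q)$ contains thin tubes of length $2$ parallel to the $x_3$-axis. Given any finite cover of $Q$ by flat cubes, a generic and sufficiently thin such tube can be cut into subtubes lying over distinct cubes. These correspond to a partition of $[-1,1]$ into intervals $I$ of length $O(\delta^{1/4})$. Taking the Fourier transforms of the test functions to be the indicators of the subtubes, we find
\[
1\lesssim\Dec\cdot\Big(\sum_I|I|^{5/3}\Big)^{1/2}\lesssim\Dec\cdot\delta^{1/12}.
\]
So the cost is $\gtrsim\delta^{-1/12}$, and (I) fails.

\end{document}
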